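\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\mean}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\de}{{\rm d}}
\newcommand{\re}{\mathop{\rm Re}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Two insurance lines with ordered risks:\\
the survival transform via Spitzer's identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract:}
We consider two reserves that pay claims at the same epochs, the claim sizes being ordered and possibly dependent on the preceding inter-arrival time. For input with a rational transform, Badila, Boxma and Resing found the Laplace--Stieltjes transform of the joint survival function by solving a Wiener--Hopf problem with a parameter.

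We give a short and elementary proof of their theorem. Because of the ordering, Spitzer's identity holds unchanged for the componentwise maximum of the bivariate random walk. Partial fractions then turn that identity into the product formula.

\section{Introduction}

We study the probability that two insurance lines with simultaneous claims both survive forever. This is the distribution function of the componentwise maximum of a random walk in the plane. Our purpose is to give a simpler proof of the formula for its Laplace--Stieltjes transform (LST) due to Badila, Boxma and Resing \cite[Theorem 2]{BBR}.

Explicit results for such models usually rely on an ordering of the risks. Avram et al.\ \cite{APP} treat proportional reinsurance, Badila et al.\ \cite{BBRW} ordered claims with Poisson arrivals, and Kella and Boxma \cite{KB} ordered L\'evy input without negative jumps. The theorem of \cite{BBR} allows renewal arrivals that are correlated with the claims. Its proof passes to a dual queue and derives a functional equation, which is solved up to an unknown function by the theorems of Liouville and Rouch\'e. That function is then obtained from the one-dimensional theory of \cite{BBR1}, which needs its own Liouville and Rouch\'e arguments. The product structure has also been explained probabilistically. D\k{e}bicki, Dieker and Rolski \cite[Proposition 3.1]{DDR} split an ordered L\'evy process at the times of its maxima. Their factors are transforms of the position at those times, and evaluating them in the present model still requires a Wiener--Hopf factorization.

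Our approach starts from an elementary property of the positive part. If $x$ and $y$ are vectors with ordered coordinates, then, as unordered pairs,
\begin{equation}\label{pairs}
\{\,x^++y^+,\ (x+y)^+\,\}=\{\,(x+y^+)^+,\ (x^++y)^+\,\}.
\end{equation}
A telescoping sum turns this into Spitzer's identity \cite{Spitzer} for the vector of maxima. The logarithm of the survival transform is then a sum of two series, and one partial fraction expansion evaluates both. No boundary value problem is solved, no zeroes are counted and no ladder variables appear. The marginal distribution needs no separate theory. Apart from routine limit theorems, we use only the uniqueness of Fourier transforms.

For real numbers, \eqref{pairs} and the fact that it implies Spitzer's identity belong to the algebraic method of Wendel \cite{Wendel}, Baxter \cite{Baxter} and Kingman \cite{Kingman}. Splitting the logarithm of a kernel over two half-lines is also classical \cite[XVIII.3]{Feller}; see \cite{Badila} for its use with dependent claims and inter-arrival times. What we add is the observation that \eqref{pairs} remains true for ordered vectors, for which we know no earlier source, and the resulting proof.

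Section \ref{sec model} fixes the model and the assumptions. Section \ref{sec recursion} proves Spitzer's identity for ordered risks. Section \ref{sec kernel} evaluates the series in the rational case and ends with the main result, Theorem \ref{main}. Section \ref{sec example} contains an example.

\section{Model description}\label{sec model}

Let $(A_n,B_n^{(1)},B_n^{(2)})$, $n\ge1$, be independent copies of a vector $(A,B^{(1)},B^{(2)})$ with non-negative, possibly dependent, components. At time $t_n=A_1+\dots+A_n$, line $i$ pays the claim $B_n^{(i)}$. It earns premium at rate $c^{(i)}>0$. We make the two assumptions of \cite{BBR}.

\begin{Assumption}[\textbf{Rationality}]\label{rational}
$H(q_0,q_1,q_2):=\mean e^{-q_0A-q_1B^{(1)}-q_2B^{(2)}}$ is a rational function.
\end{Assumption}

\begin{Assumption}[\textbf{Ordering}]\label{order}
$B^{(1)}/c^{(1)}\ge B^{(2)}/c^{(2)}$ almost surely.
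\end{Assumption}

Measured in units of its premium rate, reserve $i$ at time $t$ equals $u^{(i)}+t-\sum_{t_n\le t}B^{(i)}_n/c^{(i)}$. The survival function $F(u^{(1)},u^{(2)})$, written $F^s$ in \cite{BBR}, is the probability that neither reserve ever becomes negative. The safety loading condition is $\rho_1:=\mean B^{(1)}/(c^{(1)}\mean A)<1$.

Maxima and positive parts of vectors are taken componentwise. Put
\[
Y_n^{(i)}:=B_n^{(i)}/c^{(i)}-A_n,\qquad S_n:=Y_1+\dots+Y_n,\qquad M_n:=\max_{0\le j\le n}S_j,\qquad M:=\lim_{n\to\infty}M_n,
\]
with $S_0=0$, and write $Y$ for a generic step. Reserves decrease only at claim epochs, so $F$ is the distribution function of $M$. By Assumption \ref{order}, $Y$ takes its values in
\[
\mathcal C:=\{x\in\mathbb R^2:\ x_1\ge x_2\},
\]
a set which is closed under addition and under $x\mapsto x^+$.

\section{A recursion for the maximum aggregate loss}\label{sec recursion}

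This section uses only the ordering. For finite measures $\alpha,\beta$ on $\mathcal C$, let $\alpha\beta$ denote their convolution and $\alpha^+$ the image of $\alpha$ under $x\mapsto x^+$.

\begin{Lemma}\label{swap}
$\alpha^+\beta^++(\alpha\beta)^+=(\alpha\beta^+)^++(\alpha^+\beta)^+$.
\end{Lemma}

\begin{proof}
It suffices to prove \eqref{pairs} for $x,y\in\mathcal C$ and to integrate against $\alpha(\de x)\beta(\de y)$. For $x\in\mathcal C$, the set $\{i:x_i>0\}$ is one of the nested sets $\emptyset$, $\{1\}$, $\{1,2\}$. As \eqref{pairs} is symmetric in $x$ and $y$, we may therefore assume that $y_i>0$ implies $x_i>0$. Then
\[
x^++y^+=(x+y^+)^+\qquad\text{and}\qquad (x+y)^+=(x^++y)^+ .
\]
Indeed, in a coordinate with $x_i>0$ both equalities are obvious, and in any other coordinate all four terms vanish.
\end{proof}

\begin{Proposition}[\textbf{Spitzer's identity for ordered risks}]\label{spitzer}
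For $s=(s_1,s_2)$ with $\re s_i\ge0$, and $0\le r<1$,
\begin{equation}\label{spitzer formula}
(1-r)\sum_{n\ge0}r^n\,\mean e^{-s\cdot M_n}=\exp\sum_{n\ge1}\frac{r^n}{n}\,\mean\big[e^{-s\cdot S_n^+}-1\big].
\end{equation}
\end{Proposition}

\begin{proof}
Let $\mu$ be the law of $Y$ and $\pi_n$ that of $M_n$. Separating the first step of the walk gives $\pi_0=\delta_0$ and $\pi_n=(\mu\pi_{n-1})^+$. We show by induction on $n$ that
\begin{equation}\label{recursion}
n\pi_n=\sum_{j=1}^n(\mu^j)^+\pi_{n-j}.
\end{equation}
The case $n=1$ is clear. For $1\le j<n$, apply Lemma \ref{swap} with $\alpha=\mu^j$ and $\beta=\mu\pi_{n-1-j}$, so that $\beta^+=\pi_{n-j}$:
\[
(\mu^j)^+\pi_{n-j}=\Big[(\mu^j\pi_{n-j})^+-(\mu^{j+1}\pi_{n-j-1})^+\Big]+\big(\mu\,(\mu^j)^+\pi_{n-1-j}\big)^+ .
\]
Sum over $j=1,\dots,n-1$. The square brackets telescope to $\pi_n-(\mu^n)^+$. By the induction hypothesis, the last terms add up to $(n-1)(\mu\pi_{n-1})^+=(n-1)\pi_n$. This proves \eqref{recursion}.

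After taking transforms, \eqref{recursion} says that $\Psi(r):=\sum_{n\ge0} r^n\mean e^{-s\cdot M_n}$ satisfies
\[
\Psi'(r)=\Psi(r)\sum_{j\ge1}r^{j-1}\mean e^{-s\cdot S_j^+},\qquad \Psi(0)=1.
\]
Solve this equation and multiply by $1-r=\exp(-\sum_{n\ge1} r^n/n)$.
\end{proof}

\section{Partial fraction analysis of the kernels}\label{sec kernel}

\subsection{Preparations}
From now on both assumptions hold and $\rho_1<1$. The LST $h$ of $B^{(1)}/c^{(1)}$ is rational and bounded on $(0,\infty)$, hence analytic at $0$. By monotone convergence the moments of $B^{(1)}/c^{(1)}$ are $(-1)^jh^{(j)}(0)$, so $\mean e^{\epsilon B^{(1)}/c^{(1)}}<\infty$ for small $\epsilon>0$. Since $\mean Y^{(1)}<0$, we can fix such an $\epsilon$ with
\begin{equation}\label{epsilon}
\mean e^{\epsilon Y^{(2)}}\le\mean e^{\epsilon Y^{(1)}}<1 .
\end{equation}
For $\re s_1\ge0$ and $z$ in the strip $-\epsilon<\re z<0$, the two kernels of \cite{BBR} are
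\begin{equation}\label{kernels}
\begin{aligned}
K_{pr}(z)&:=1-\mean e^{-zY^{(1)}}&&=1-H\big(-z,\,z/c^{(1)},\,0\big),\\
\tilde K_{s_1}(z)&:=1-\mean e^{-s_1(Y^{(1)}-Y^{(2)})-zY^{(2)}}&&=1-H\big(-z,\,s_1/c^{(1)},\,(z-s_1)/c^{(2)}\big).
\end{aligned}
\end{equation}
Both are rational in $z$. (The Appendix checks that these substitutions in $H$ are legitimate.)

For a rational function $k\not\equiv0$, let $m_a$ be its order at $a\in\mathbb C$, positive at a zero and negative at a pole, and put
\begin{equation}\label{factor}
k^+(z):=\prod_{\re a<0}(z-a)^{m_a}.
\end{equation}
Then $k^+$ is analytic and non-zero for $\re z\ge0$. If $k$ is one of the kernels, it is bounded by $2$ in the strip and so has no pole on the imaginary axis; hence $k/k^+$ is analytic for $\re z\le0$. Thus $K^+_{pr}$ and $\tilde K^+_{s_1}$ are positive Wiener--Hopf factors, and \eqref{factor} is exactly the explicit form that they are given in \cite{BBR}.

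\subsection{A partial fraction expansion}

\begin{Proposition}\label{fractions}
Let $(U_n,T_n)$ be a random walk in $\mathbb R\times\mathbb C$, started at the origin, with $\re T_1\ge0$ and $\mean e^{\epsilon U_1}<1$. Suppose that $k(z):=1-\mean e^{-T_1-zU_1}$ is rational in the strip $-\epsilon<\re z<0$. Then, for $\re z\ge0$ and $\re w\ge0$,
\begin{equation}\label{series}
\exp\sum_{n\ge1}\frac1n\,\mean\Big[e^{-T_n}\big(e^{-zU_n^+}-e^{-wU_n^+}\big)\Big]=\frac{k^+(w)}{k^+(z)} .
\end{equation}
\end{Proposition}

\begin{proof}
By Jensen's inequality, $\mean e^{\theta U_1}<1$ for all $0<\theta\le\epsilon$. For these $\theta$, the function $e^{\theta x}$ is therefore absolutely integrable with respect to
\[
\Lambda(\de x):=\sum_{n\ge1}\frac1n\,\mean\big[e^{-T_n};\,U_n\in\de x\big].
\]
In the strip we have $|1-k|<1$, so $k$ has no zero or pole there, and
\[
\int e^{-zx}\Lambda(\de x)=\sum_{n\ge1}\frac{(1-k(z))^n}{n}=-\log k(z).
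\]
Differentiation gives
\[
\int e^{-zx}\,x\Lambda(\de x)=\frac{k'(z)}{k(z)}=\sum_a\frac{m_a}{z-a}.
\]
The fraction $1/(z-a)$ equals $\int_0^\infty e^{-zx}e^{ax}\,\de x$ if $a$ lies to the left of the strip, and $-\int_{-\infty}^0e^{-zx}e^{ax}\,\de x$ if $a$ lies to its right. By the uniqueness of Fourier transforms, applied on the line $\re z=-\epsilon/2$,
\[
x\Lambda(\de x)=\sum_{\re a<0}m_ae^{ax}\,\de x\qquad\text{on }(0,\infty).
\]
Hence $L(z):=\int_{(0,\infty)}e^{-zx}\Lambda(\de x)$ satisfies, for $\re z>-\epsilon$,
\[
-L'(z)=\sum_{\re a<0}\frac{m_a}{z-a}=\frac{(k^+)'(z)}{k^+(z)} .
\]
So $k^+e^{L}$ is constant. The left-hand side of \eqref{series} is $e^{L(z)-L(w)}$, and the claim follows.
\end{proof}

\subsection{The main result}

\begin{Theorem}[Badila, Boxma and Resing]\label{main}
Let Assumptions \ref{rational} and \ref{order} hold and let $\rho_1<1$. Then $F$ is a proper distribution function on $[0,\infty)^2$ and, for $\re s_1\ge0$ and $\re s_2\ge0$,
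\begin{equation}\label{transform}
\psi(s_1,s_2):=\int e^{-s_1u^{(1)}-s_2u^{(2)}}\,\de F(u^{(1)},u^{(2)})
=\frac{K^+_{pr}(0)}{K^+_{pr}(s_1)}\;\frac{\tilde K^+_{s_1}(s_1)}{\tilde K^+_{s_1}(s_1+s_2)} .
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{epsilon}, the probabilities $\prob(S_n^+\ne0)=\prob(S_n^{(1)}>0)\le(\mean e^{\epsilon Y^{(1)}})^n$ are summable. The Borel--Cantelli lemma shows that $M$ is finite, so $F$ is proper. Let $r\uparrow1$ in \eqref{spitzer formula}, using Abel's theorem on the left and dominated convergence on the right:
\begin{equation}\label{limit}
\psi(s_1,s_2)=\exp\sum_{n\ge1}\frac1n\,\mean\big[e^{-s\cdot S_n^+}-1\big].
\end{equation}
For $x\in\mathcal C$ we have
\begin{equation}\label{split}
e^{-s\cdot x^+}-1=\big(e^{-s_1x_1^+}-1\big)+e^{-s_1(x_1-x_2)}\big(e^{-(s_1+s_2)x_2^+}-e^{-s_1x_2^+}\big),
\end{equation}
as one sees by considering the cases $x_2\le0$ and $x_1\ge x_2>0$. This splits the series in \eqref{limit} into two series of the form \eqref{series}:
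\begin{itemize}
\item the first has $U_n=S_n^{(1)}$, $T_n=0$, $k=K_{pr}$ and $(z,w)=(s_1,0)$;
\item the second has $U_n=S_n^{(2)}$, $T_n=s_1(S_n^{(1)}-S_n^{(2)})$, $k=\tilde K_{s_1}$ and $(z,w)=(s_1+s_2,s_1)$.
\end{itemize}
By \eqref{epsilon} and the ordering, Proposition \ref{fractions} applies to both. It gives the two ratios in \eqref{transform}.
\end{proof}

\begin{Remark}\label{count}
The count of zeroes, for which \cite{BBR} and \cite{BBR1} use Rouch\'e's theorem, is now a consequence of the proof. Since $L(z)\to0$ as $z\to+\infty$ and $k^+e^L$ is constant, $k^+$ has a finite non-zero limit at infinity. So $k$ has as many zeroes as poles in $\re z<0$, and $k^+=e^{-L}$. The last formula also shows that $\tilde K^+_{s_1}(z)$, $\re z\ge 0$, is analytic in $\re s_1>0$, whatever the branching of the individual zeroes.
\end{Remark}

\section{An example}\label{sec example}

In the running example of \cite{BBR}, $c^{(1)}=c^{(2)}=1$ and $N$ is uniform on $\{1,2\}$. Given $N$, the variables $A$, $B^{(1)}-B^{(2)}$ and $B^{(2)}$ are independent Erlang variables of order $N$ with rates $1$, $3$ and $2$. With $\gamma=(1+\sqrt{13})/2$,
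\[
\tilde K_0(z)=\frac{z(z+1)(z^2+z-3)}{(1-z)^2(2+z)^2},\qquad \tilde K_0^+(z)=\frac{(z+1)(z+\gamma)}{(z+2)^2}.
\]
The proof of Proposition \ref{fractions} identifies the measure behind this factor:
\[
\sum_{n\ge1}\frac1n\,\prob(S_n^{(2)}\in\de x)=\frac{e^{-x}+e^{-\gamma x}-2e^{-2x}}{x}\,\de x,\qquad x>0 .
\]
Its total mass is $\log(4/\gamma)$. By \eqref{limit}, the second line survives from zero capital with probability $\gamma/4=0.5756\ldots$, in agreement with the numerical value in \cite{BBR}.

\section*{Conclusions}

The two assumptions play separate roles. The ordering gives Spitzer's identity, and it cannot be omitted: \eqref{pairs} fails for $x=(1,-1)$ and $y=(-1,1)$. Rationality is needed only to sum the series in closed form. Lemma \ref{swap} and Proposition \ref{spitzer} hold, with the same proofs, for any number of ordered lines, because the sets $\{i:x_i>0\}$ are still nested.

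\appendix
\section{On the rationality of the kernels}

That $h$ and the kernels are rational is presupposed by the statement in \cite{BBR}; we check it for completeness. Write $QH=P$ with polynomials $P$ and $Q\not\equiv0$, and restrict this identity to a plane $\ell=0$. If $Q$ vanishes identically on the plane, then so does $P$, and we cancel $\ell$ from both; the identity persists by the continuity of $H$. After finitely many cancellations $Q$ no longer vanishes identically on the plane, so the restriction of $H$ is rational. Repeating this inside the plane gives rationality on a line. The planes $q_0=0$ and $q_2=0$ give $h$.

Next, by the ordering, the integrand defining $H$ is bounded by $e^{\epsilon B^{(1)}/c^{(1)}}$ on the convex domain
\[
\re q_0>0,\qquad \re\,(c^{(1)}q_1)>-\epsilon,\qquad \re\,(c^{(1)}q_1+c^{(2)}q_2)>-\epsilon .
\]
So $H$ is analytic there, and $QH=P$ continues to hold. The arguments of $H$ in \eqref{kernels} lie in this domain and run along lines as $z$ varies, which gives the rationality of both kernels.

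\end{document}
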